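# A short elementary proof of Retakh's theorem on conformal algebras of linear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Retakh proved that a finitely generated simple unital associative conformal algebra of Gelfand–Kirillov dimension one is isomorphic to $\mathrm{Cend}_N$. We prove this from the axioms in three short lemmas. The proof does not use coefficient algebras, polynomial identities, Goldie theory or the Small–Warfield theorem. The only structure theorem quoted is Wedderburn's theorem on finite-dimensional simple algebras.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic zero.

**Theorem.** *Let $C$ be a finitely generated simple unital associative conformal algebra over $k$ with $0<\operatorname{GKdim}C<2$. Then $C\cong\mathrm{Cend}_N$ for some $N\ge1$.*

The case $\operatorname{GKdim}C=1$ is the Main Theorem of Retakh [R1]. The wider range of dimensions also follows from his work together with Bergman's gap theorem [KL, Theorem 2.5]. Here it needs no extra argument.

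### Earlier proofs

Retakh [R1] identifies the coefficient algebra of $C$ with a localized Ore extension of an ordinary algebra $A$, and compares the growth of the three algebras. Posner's theorem [P] shows that $A$ is prime. The Small–Warfield theorem [SW] then shows that $A$ is a finite module over a finitely generated centre. An analysis of that centre completes the proof. The treatment in [R2], which also covers prime and semisimple conformal algebras, relies in the same way on [SW, SSW].

Pappacena, Small and Wald [PSW] gave a shorter proof that finitely generated semiprime algebras of linear growth satisfy a polynomial identity. It uses Bergman's theorem, a lemma from [SW], the density theorem and radical theory. To use it in Retakh's argument, one still needs the theory of polynomial identities to obtain the centre.

Zelmanov [Z] weakened the hypothesis of a unit to that of an idempotent. Kolesnikov [Ko2] removed it altogether, in which case further algebras appear. His proof uses the structure theory of algebras of linear growth and his classification [Ko1] of the irreducible subalgebras of $\mathrm{Cend}_N$. The unital case of the latter classification is due to Boyallian, Kac and Liberati [BKL]. It assumes a finite faithful module rather than a growth bound. The non-unital results are not reproved here.

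### What is new

The contribution is the proof. Its main point is that the required central element can be found without any growth hypothesis or structure theory. It is a coefficient of a polynomial of least degree in a suitable ideal (Lemma 2). Growth is then needed only to show that certain *simple* algebras are finite-dimensional, and we prove this by counting (Lemma 3).

| Task | In [R1] | Here |
|---|---|---|
| Pass to an ordinary algebra | Coefficient algebra, Ore extensions and their growth | The map $c\mapsto c_\lambda e$ (Lemma 1) |
| Find a central $x$ with $\delta x=1$ | Posner, Small–Warfield, classification of the centre | A polynomial of least degree (Lemma 2) |
| Obtain finite dimension | Small–Warfield | Two counting arguments (Lemma 3) |

Several ingredients are known, although all are proved below. The statement of Lemma 1 is Retakh's. In Lemma 2, the least-degree device is the one familiar from simplicity proofs for Ore extensions, and the last paragraph is the standard slice argument, also used in [R1]. The statement of Lemma 3 follows from Bergman's theorem and [SW]. Its first step is the periodicity argument of Morse and Hedlund [MH], applied to reduced words as in Bergman's theorem. Its second step is a count of the kind used by Borho and Kraft [BK]; compare [Le] and [Ko2, §3].

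## 2. Definitions

An *associative conformal algebra* [Ka] is a $k[\partial]$-module $C$ with a bilinear map $C\times C\to C[\lambda]$, written $a_\lambda b=\sum_{m\ge0}\frac{\lambda^m}{m!}\,a_{(m)}b$, such that

$$(\partial a)_\lambda b=-\lambda\,(a_\lambda b),\qquad a_\lambda(\partial b)=(\partial+\lambda)(a_\lambda b),\tag{1}$$

$$a_\lambda(b_\mu c)=(a_\lambda b)_{\lambda+\mu}\,c.\tag{2}$$

Products are extended linearly over the formal variables. These identities are the generating-function form of (C1)–(C3) and (1.8) in [R1].

An *ideal* is a $k[\partial]$-submodule closed under all products with $C$ on both sides. A nonzero $C$ is *simple* if its only ideals are $0$ and $C$. It is *unital* if it contains an element $e$ with

$$e_{(0)}c=c\quad\text{for all }c\in C,\qquad e_\lambda e=e.\tag{3}$$

**Growth.** Given a finite generating set of $C$, let $C_n$ be the $k[\partial]$-span of all products of at most $n$ generators. Then
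$$\operatorname{GKdim}C=\limsup_{n\to\infty}\log_n\operatorname{rank}_{k[\partial]}C_n .$$
This does not depend on the generators: another finite generating set lies in some $C_m$, and by (1) its products of length at most $n$ lie in $C_{mn}$.

An *algebra*, without the word "conformal", is a nonzero associative $k$-algebra with $1$. If $A$ is generated by a finite-dimensional subspace $V\ni1$, then $\operatorname{GKdim}A=\limsup\log_n\dim V^n$.

**Differential conformal algebras.** Let $\delta$ be a locally nilpotent derivation of an algebra $A$. Then $\mathrm{Diff}(A,\delta)$ denotes $k[\partial]\otimes A$ with the product determined by (1) and
$$a_\lambda b=a\cdot\exp(\lambda\delta)(b),\quad\text{that is,}\quad a_{(m)}b=a\,\delta^m(b)\qquad(a,b\in A).\tag{4}$$
We call $A$ *$\delta$-simple* if its only $\delta$-stable ideals are $0$ and $A$.

**The algebra $\mathrm{Cend}_N$.** Write the free $k[\partial]$-module of rank $N$ as $U=k[x]^N$, with $\partial$ acting as $x$. By definition, $\mathrm{Cend}_N$ consists of the linear maps $\varphi_\lambda\colon U\to U[\lambda]$ with $\varphi_\lambda(xv)=(x+\lambda)\varphi_\lambda(v)$. Its operations are $(\partial\varphi)_\lambda=-\lambda\varphi_\lambda$ and $(\varphi_\lambda\psi)_\mu=\varphi_\lambda\circ\psi_{\mu-\lambda}$.

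These maps are exactly $v(x)\mapsto P(x,\lambda)\,v(x+\lambda)$, for a unique matrix $P\in\mathrm{Mat}_N(k[x,\lambda])$. Expanding $P$ in powers of $-\lambda$ gives $\mathrm{Cend}_N=k[\partial]\otimes\mathrm{Mat}_N(k[x])$. For $a,b\in\mathrm{Mat}_N(k[x])$ we have $(a_\lambda b)_\mu v=a(x)\,b(x+\lambda)\,v(x+\mu)$, so $a_\lambda b=a(x)\,b(x+\lambda)$. This gives the standard description
$$\mathrm{Cend}_N\cong\mathrm{Diff}\big(\mathrm{Mat}_N(k)[x],\,d/dx\big).\tag{5}$$

## 3. Three lemmas

**Lemma 1.** *A simple unital associative conformal algebra $C$ is isomorphic to $\mathrm{Diff}(A,\delta)$ for some $\delta$-simple algebra $A$. If $C$ is finitely generated, then so is $A$, and $\operatorname{GKdim}A=\operatorname{GKdim}C$.*

*Proof.* Put $A=\{a\in C: a_\lambda e=a\}$. For $c\in C$ and $a\in A$, identity (2) gives
$$(c_\lambda a)_\mu e=c_\lambda(a_{\mu-\lambda}e)=c_\lambda a,$$
so $c_\lambda a\in A[\lambda]$. By (2) and (3), the product $ab=a_{(0)}b$ therefore makes $A$ an algebra with identity $e$.

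Define $\sigma_\lambda\colon A\to A[\lambda]$ by $\sigma_\lambda(a)=e_\lambda a$. For $a,b\in A$, three more applications of (2) give
$$
\begin{aligned}
a_\lambda b&=(a_{(0)}e)_\lambda b=a\,\sigma_\lambda(b),\\
\sigma_\lambda(ab)&=(e_\lambda a)_\lambda b=\sigma_\lambda(a)\,\sigma_\lambda(b),\\
\sigma_\mu\sigma_\lambda(a)&=(e_\mu e)_{\lambda+\mu}\,a=\sigma_{\lambda+\mu}(a).
\end{aligned}
$$
Write $\sigma_\lambda=\mathrm{id}+\lambda\delta+\cdots$. The coefficient of $\lambda$ in the second line shows that $\delta$ is a derivation. The coefficient of $\mu$ in the third gives $\delta\sigma_\lambda=d\sigma_\lambda/d\lambda$, so $\sigma_\lambda=\exp(\lambda\delta)$. Since each $\sigma_\lambda(a)$ is a polynomial, $\delta$ is locally nilpotent. The first line is now (4).

Next consider the map $C\to A[\lambda]$, $c\mapsto c_\lambda e$. For all $b\in C$ we have $c_\lambda b=c_\lambda(e_{(0)}b)=(c_\lambda e)_\lambda b$, so its kernel is
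$$L=\{c\in C:c_\lambda C=0\}.$$
By (1) and (2), $L$ is an ideal. It does not contain $e$, so $L=0$ and the map is injective. By (1), it sends $\sum\partial^ia_i$ to $\sum(-\lambda)^ia_i$ for $a_i\in A$. Hence every element of $C$ is uniquely of the form $\sum\partial^ia_i$, and $C\cong\mathrm{Diff}(A,\delta)$. A $\delta$-stable ideal $I$ of $A$ gives an ideal $k[\partial]\otimes I$ of $C$, so $A$ is $\delta$-simple.

Finally, let $C$ be finitely generated. As $\delta$ is locally nilpotent, the generators lie in $k[\partial]\otimes V$ for some finite-dimensional $\delta$-stable subspace $V\subseteq A$ containing $e$. Take a basis of $V$ as the generating set of $C$. Each $V^n$ is $\delta$-stable, so (1) and (4) give $C_n=k[\partial]\otimes V^n$. Thus $V$ generates $A$, and $\operatorname{rank}C_n=\dim V^n$. ∎

**Lemma 2.** *Let $\delta$ be a locally nilpotent derivation of an algebra $A$. If $A$ is $\delta$-simple but not simple, then $(A,\delta)\cong(B[x],\,d/dx)$ for a simple algebra $B$.*

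*Proof.* Let $I$ be a nonzero proper ideal of $A$. Extend $\delta$ to the polynomial ring $A[t]$ by $\delta t=0$. Then $\sigma=\exp(t\delta)$ is an automorphism of $A[t]$, so
$$J=\sigma(I[t])$$
is a nonzero proper ideal of $A[t]$. It is stable under $D=\delta-d/dt$, because $D(\sigma g)=-\sigma(dg/dt)$ for all $g\in A[t]$.

Let $m$ be the least degree of a nonzero element of $J$. The coefficients of $t^m$ in the elements of $J$ of degree at most $m$ form a nonzero ideal of $A$. This ideal is $\delta$-stable, since $D(at^m+\cdots)=\delta(a)t^m+\cdots$, and so it contains $1$. Thus $J$ contains a monic polynomial
$$f=t^m+ct^{m-1}+\cdots,$$
where $m\ge1$ because $1\notin J$.

The elements $af-fa$ (for $a\in A$) and $Df$ lie in $J$ and have degree less than $m$, so they vanish. Their coefficients of $t^{m-1}$ are $ac-ca$ and $\delta(c)-m$. Hence $x=c/m$ is central and $\delta x=1$.

Put $B=\ker\delta$. Every $a\in A$ is a polynomial in $x$ over $B$, by induction on the least $n$ with $\delta^na=0$: if $\delta a=\sum b_ix^i$, then $a-\sum b_ix^{i+1}/(i+1)\in B$. This polynomial is unique, since $\delta^n(b_0+\dots+b_nx^n)=n!\,b_n$. So $A=B[x]$ and $\delta=d/dx$. An ideal $K$ of $B$ gives a $\delta$-stable ideal $K[x]$ of $A$, so $B$ is simple. ∎

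**Lemma 3.** *A finitely generated simple algebra $B$ with $\operatorname{GKdim}B<2$ is finite-dimensional.*

*Proof.* Let $V$ be spanned by $1$ and generators $g_1,\dots,g_s$ of $B$. By hypothesis,
$$\dim V^n=o(n^2).\tag{6}$$
Suppose that $B$ is infinite-dimensional.

*Step 1: $B$ contains an element transcendental over $k$.* Order the words in the letters $g_i$ by length and then lexicographically. Call a word *reduced* if its value in $B$ is not a linear combination of the values of smaller words. The reduced words of length at most $n$ form a basis of $V^n$. Every block of consecutive letters in a reduced word is reduced, since the order is compatible with concatenation.

There are infinitely many reduced words and finitely many letters. We can therefore choose letters $w_1,w_2,\dots$ in turn so that each $w_1\cdots w_n$ begins infinitely many reduced words. All finite blocks of the infinite word $w=w_1w_2\cdots$ are then reduced.

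Deleting the last letter maps the set of blocks of length $n+1$ in $w$ onto the set of blocks of length $n$. If this map were never injective, there would be at least $n+1$ blocks of each length $n\ge0$. This would give $\dim V^n\ge1+2+\dots+(n+1)$, contrary to (6). So, for some $n$, each block of length $n$ determines the letter that follows it in $w$.

Some block of this length starts at two positions $i<j$. By induction, $w_{i+h}=w_{j+h}$ for all $h\ge0$. Thus $w_iw_{i+1}\cdots=uuu\cdots$, where $u=w_i\cdots w_{j-1}$. All powers of $u$ are reduced, so they are linearly independent in $B$. Let $\ell$ be the length of $u$.

*Step 2: $B$ acts on a finite-dimensional space over $k(u)$.* Let $F=k(u)$ be the fraction field of the polynomial ring $k[u]\subseteq B$, and put
$$E=B\otimes_{k[u]}F.$$
This is an $F$-vector space on which $B$ acts $F$-linearly by left multiplication. We have $1\otimes1\ne0$, because $1\in B$ is not a $k[u]$-torsion element. Let $E_n$ be the $F$-span of $V^n\otimes1$.

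Suppose that the chain $E_0\subseteq E_1\subseteq\cdots$ is strictly increasing. Then for every $n$ there are $b_0,\dots,b_n\in V^n$ whose images in $E$ are independent over $F$. The $(n+1)^2$ elements
$$b_iu^j\in V^{(\ell+1)n}\qquad(0\le i,j\le n)$$
are then independent over $k$, contrary to (6).

Hence $E_n=E_{n+1}$ for some $n$. This subspace is stable under $V$, hence under $B$, and it contains $1\otimes1$. So it equals $E$. We obtain a unital homomorphism $B\to\mathrm{Mat}_r(k(u))$, where $1\le r=\dim_FE<\infty$.

*Step 3: specialization.* Choose $\alpha\in k$ that is not a pole of any entry of the images of $g_1,\dots,g_s$. All matrices in the image of $B$ are then regular at $\alpha$. Setting $u=\alpha$ gives a unital homomorphism $B\to\mathrm{Mat}_r(k)$. It is injective because $B$ is simple, which contradicts $\dim B=\infty$. ∎

## 4. Proof of the Theorem

By Lemma 1, $C\cong\mathrm{Diff}(A,\delta)$, where $A$ is finitely generated and $\delta$-simple, and $0<\operatorname{GKdim}A<2$. In particular $A$ is infinite-dimensional, so by Lemma 3 it is not simple. By Lemma 2, $(A,\delta)\cong(B[x],d/dx)$ with $B$ simple.

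Being a quotient of $A$, the algebra $B\cong A/xA$ is finitely generated and has $\operatorname{GKdim}B<2$. By Lemma 3 it is finite-dimensional. Wedderburn's theorem says that a finite-dimensional simple algebra over an algebraically closed field is a full matrix algebra, so $B\cong\mathrm{Mat}_N(k)$. By (5), $C\cong\mathrm{Cend}_N$. ∎

**Remark on conventions.** In [R1] the second condition in (3) is written $N(e,e)=1$, and it is used there in the sense of (3). One could instead read it as saying only that $e_\lambda e=e+\lambda g$ for some $g\in C$. The theorem is unaffected. Indeed, for all $c\in C$,
$$e_\lambda c=e_\lambda(e_{(0)}c)=(e_\lambda e)_\lambda c=e_\lambda c+\lambda\,g_\lambda c.$$
So $g$ lies in the proper ideal $L$, and $g=0$ by simplicity. Also, our $\delta$ is the negative of Retakh's, which amounts to replacing $x$ by $-x$.

## References

[BK] W. Borho and H. Kraft, *Über die Gelfand-Kirillov-Dimension*, Math. Ann. 220 (1976), 1–24.

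[BKL] C. Boyallian, V. G. Kac and J. I. Liberati, *On the classification of subalgebras of $\mathrm{Cend}_N$ and $gc_N$*, J. Algebra 260 (2003); arXiv:math-ph/0203022.

[Ka] V. G. Kac, *Vertex Algebras for Beginners*, 2nd ed., Amer. Math. Soc., 1998.

[KL] G. R. Krause and T. H. Lenagan, *Growth of Algebras and Gelfand–Kirillov Dimension*, revised ed., Amer. Math. Soc., 2000.

[Ko1] P. Kolesnikov, *Associative conformal algebras with finite faithful representation*, Adv. Math. 202 (2006); arXiv:math/0402330.

[Ko2] P. Kolesnikov, *Simple associative conformal algebras of linear growth*, J. Algebra 295 (2006); arXiv:math/0409378.

[Le] T. H. Lenagan, *Domains with linear growth*, Bull. Belg. Math. Soc. 1 (1994).

[MH] M. Morse and G. A. Hedlund, *Symbolic dynamics*, Amer. J. Math. 60 (1938), 815–866.

[P] E. C. Posner, *Differentiably simple rings*, Proc. Amer. Math. Soc. 11 (1960), 337–343.

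[PSW] C. J. Pappacena, L. W. Small and J. Wald, *Affine semiprime algebras of GK dimension one are (still) PI*, Glasgow Math. J. 45 (2003), 243–247.

[R1] A. Retakh, *On associative conformal algebras of linear growth*, arXiv:math/0005258; J. Algebra 237 (2001). Numbering refers to the arXiv version.

[R2] A. Retakh, *On associative conformal algebras of linear growth II*, arXiv:math/0212168.

[SSW] L. W. Small, J. T. Stafford and R. B. Warfield, Jr., *Affine algebras of Gelfand–Kirillov dimension one are PI*, Math. Proc. Cambridge Philos. Soc. 97 (1985), 407–414.

[SW] L. W. Small and R. B. Warfield, Jr., *Prime affine algebras of Gelfand–Kirillov dimension one*, J. Algebra 91 (1984), 386–389.

[Z] E. Zelmanov, *Idempotents in conformal algebras*, in Proceedings of the Third International Algebra Conference (Tainan, 2002), Kluwer, 2003.
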